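# Convergence of large population games on arbitrary time horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open-loop stochastic differential games in which many players interact through the empirical law of their states and controls. Laurière and Tangpi obtained a rate of convergence to the mean field game for a short horizon or a strongly dissipative drift. We allow any horizon, non-separable costs and degenerate noise. We show that approximate Nash equilibria converge at the empirical measure rate if and only if the mean field equilibrium satisfies an error bound against publicly randomized perturbations. For games with strategic complementarities in the states and non-degenerate noise, no condition on the limit game is needed. For every horizon and almost every diagonal translate of the initial law, exact Nash equilibria converge at the same rate to one mean field equilibrium, even if there are several and the game has no potential.

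## 1. Introduction

Consider $N$ players whose states in $\mathbb R^\ell$ obey

$$dX^i_t=b(t,X^i_t,\alpha^i_t,\nu^N_t)\,dt+\sigma\,dW^i_t,\qquad \nu^N_t=\frac1N\sum_{j=1}^N\delta_{(X^j_t,\alpha^j_t)}.\tag{1.1}$$

Player $i$ chooses an $\mathbb R^m$-valued open-loop control $\alpha^i$ to minimize

$$J^i(\underline\alpha)=E\Big[\int_0^Tf(t,X^i_t,\alpha^i_t,\nu^N_t)\,dt+g\Big(X^i_T,\frac1N\sum_j\delta_{X^j_T}\Big)\Big].$$

Laurière and Tangpi [17, Theorem 1] compared a Nash equilibrium $\hat\alpha^{i,N}$ with independent copies $\bar\alpha^i$ of the mean field equilibrium. For Lipschitz, convex and separable data, and for small $T$, they proved

$$E|\hat\alpha^{i,N}_t-\bar\alpha^i_t|^2\le C\,(r_{N,m+\ell,k}+r_{N,\ell,k}).\tag{1.2}$$

Here $r_{N,M,k}$ is the rate for empirical measures in dimension $M$ with $k$ moments. The restriction on $T$ cannot simply be deleted, since on long horizons the mean field game may have several equilibria. This paper asks what should replace it.

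### 1.1. Main results: informal statements and method

Call a mean field equilibrium *stable* if every random flow of measures that nearly reproduces itself under best response is proportionally close to it. This property concerns one equilibrium and one initial law.

Theorem 1 says that stability is necessary and sufficient for all $\varepsilon$-Nash equilibria to lie within $C(\varepsilon+r_{N,\ell,k})$ of the equilibrium in mean square. Stability also gives (1.2) without the term $r_{N,m+\ell,k}$. Short horizons and displacement monotonicity are special cases.

Theorem 3 goes beyond uniqueness. In games with strategic complementarities, the same rate holds for exact Nash equilibria, for every $T$ and almost every diagonal translate of the initial law.

The method has three parts.

1. We show that the empirical flow of a Nash equilibrium can be predicted slightly in advance, and that the prediction nearly reproduces itself. The squared error is $O(r_{N,\ell,k})$ plus an arbitrarily small *fraction* of the squared distance to the equilibrium.
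2. Stability absorbs this fraction, so no rate is lost.
3. Under complementarities, we show that games of different sizes stay ordered. This selects a monotone branch of mean field equilibria, which is locally stable wherever its mean is differentiable.

### 1.2. Literature review

Lacker [16] and Fischer [11] identified limits of open-loop equilibria by compactness, and Djete [10] treated interaction through the controls. These results give no rate. Our random flows are a discrete-information form of Lacker's weak equilibria, and the necessity in Theorem 1 quantifies his converse construction.

Rates were obtained from a smooth master equation in [3], and from smallness or dissipativity in [17, 19]. For arbitrary horizons, the closest results are those of Jackson and Tangpi [15], Jackson and Mészáros [14], and Bayraktar and Horikawa [1]. They assume global monotonicity of displacement type. The paper [14] already removes separability and states a rate in the state dimension, for $C^2$ data. These works also cover features absent here, such as common noise and, in [1, 15], the rate $1/N$ for smooth data.

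Outside the monotone regime, the results we know rely mostly on a potential or on an explicit model. See [2, 4] for stable minimizers and [6, 8] for selection in linear-quadratic models. The preprint [21] proves a quantitative selection principle for submodular *potential* games, using componentwise comparison. Theorem 3 needs no potential.

Several of our tools are borrowed. The lattice arguments come from Topkis [20] and from Dianetti, Ferrari, Fischer and Nendel [9]. Sliding along translations appears in Frankel and Pauzner [13]. Rematching particles on a time grid is in the spirit of Munoz [18]. Lemma 14 is a one-sided stochastic version of the classical field-of-extremals argument.

### 1.3. Organization of the paper

Section 2 states the results. Section 3 studies best responses, and Section 4 proves the propagation of chaos estimates. Theorem 1 is proved in Section 5 and Theorem 3 in Section 6.

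## 2. Main results: formal statements

Fix $T>0$ and a law $\mu^{(0)}$ on $\mathbb R^\ell$ with a finite moment of order $k>2$. A *basis* is a filtered probability space satisfying the usual conditions. It carries an $\mathbb F$-Brownian motion $(W^1,\dots,W^N)$ in $(\mathbb R^d)^N$ and i.i.d. $\mathcal F_0$-measurable variables $X_0^i\sim\mu^{(0)}$. It is *Brownian* if $\mathbb F$ is generated by $\mathcal F_0$ and the $W^i$, as in [17].

Write $L^N(x)=\frac1N\sum_i\delta_{x^i}$, $M_2(\xi)=\mathcal W_2(\xi,\delta_0)$ and $\lambda=dt+\delta_T$. An *environment* is a progressive process $\nu$ with values in $\mathcal P_2(\mathbb R^\ell\times\mathbb R^m)$ and $E\int M_2^2(\nu_t)\,d\lambda<\infty$. At time $T$ only its state marginal is retained. We put

$$\|\nu-\nu'\|^2=E\int_{[0,T]}\mathcal W_2^2(\nu_t,\nu'_t)\,d\lambda,\qquad\|\nu\|=\|\nu-\delta_0\|,\qquad\|\alpha\|^2=E\int_0^T|\alpha_t|^2dt.$$

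Assume $k\ne4$ if $\ell\le4$, and $k\neq2\ell/(\ell-2)$ if $\ell>4$. Let

$$r_N=r_{N,\ell,k}=N^{-(k-2)/k}+\begin{cases}N^{-1/2},&\ell<4,\\N^{-1/2}\log(1+N),&\ell=4,\\N^{-2/\ell},&\ell>4.\end{cases}$$

By [12, Theorem 1], an i.i.d. sample $Z$ from a law $\mu$ on $\mathbb R^\ell$ satisfies

$$E\,\mathcal W_2^2(L^N(Z),\mu)\le C_{\ell,k}\Big(\int|x|^kd\mu\Big)^{2/k}r_N.\tag{2.1}$$

Constants $C,c>0$ may depend on the data and on the mean field equilibrium considered. They never depend on $N$, the basis or the controls.

### 2.1. The $N$-player game

Controls are progressive, square integrable, and take values in a nonempty closed convex set $\mathbb A\subset\mathbb R^m$. A profile is an *$\varepsilon$-Nash equilibrium* if no player can lower her cost by more than $\varepsilon$. The matrix $\sigma$ is arbitrary. The coefficients are measurable and satisfy the following, for some $L,\gamma>0$.

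**(H1)** We have $b=A_tx+B_ta+b_0(t,\xi)$. The functions $b_0,\partial_xf,\partial_af,\partial_xg$ are $L$-Lipschitz in $(x,a,\xi)$. The matrices $A_t,B_t$ and the values of $b_0,f,\partial_xf,\partial_af$ at $(0,0,\delta_0)$ are bounded in $t$. Moreover,
$$|f(t,x,a,\xi)-f(t,x,a,\xi')|\le L\big(1+|x|+|a|+M_2(\xi)+M_2(\xi')\big)\mathcal W_2(\xi,\xi'),$$
and likewise for $g$.

**(H2)** The function $g$ is convex in $x$, the function $f$ is convex in $(x,a)$, and for $a,a'\in\mathbb A$,
$$\big(\partial_af(t,x,a,\xi)-\partial_af(t,x,a',\xi)\big)\cdot(a-a')\ge\gamma|a-a'|^2.$$

**(H3)** For square integrable random variables $X,a,a'$, with $a,a'$ valued in $\mathbb A$,
$$E\big[\big(\partial_af(t,X,a,\mathcal L(X,a))-\partial_af(t,X,a',\mathcal L(X,a'))\big)\cdot(a-a')\big]\ge\gamma E|a-a'|^2.$$

### 2.2. The mean field game

A player facing a fixed environment $\nu$ minimizes

$$J(\alpha;\nu)=E\Big[\int_0^Tf(t,X_t,\alpha_t,\nu_t)\,dt+g(X_T,\nu_T)\Big],\qquad dX_t=b(t,X_t,\alpha_t,\nu_t)\,dt+\sigma\,dW_t.$$

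The minimizer is unique (Lemma 6) and is called the *best response*.

Let $n\ge1$ and $t_j=jT/n$. Let $(\mathcal G_t)$ be a filtration, on any probability space, that is constant on each $[t_j,t_{j+1})$ and on $[t_{n-1},T]$. It represents finitely many public signals. An environment for such a filtration is a *step environment*.

The representative player has data $(X_0,W)$ independent of $\mathcal G_T$, and filtration $\mathcal H_t=\mathcal G_t\vee\sigma(X_0,W_s:s\le t)$. If $(X,\alpha)$ is her best response to a step environment $\nu$, set

$$\Phi(\nu)_t=\mathcal L(X_t,\alpha_t\mid\mathcal G_T).$$

A *mean field equilibrium* is a deterministic fixed point $\xi$ of $\Phi$. We write $(\bar X^i,\bar\alpha^i)$ for the best response to $\xi$ driven by $(X_0^i,W^i)$. We call $\xi$ **stable** if there is $K$ such that

$$\|\nu-\xi\|\le K\,\|\nu-\Phi(\nu)\|\quad\text{for every step environment }\nu.\tag{2.2}$$

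**Theorem 1.** *Assume (H1)–(H3), let $T>0$ be arbitrary, and let $\xi$ be a mean field equilibrium. The following are equivalent.*

*(i) $\xi$ is stable.*

*(ii) There are $C,N_0$ such that, for $N\ge N_0$ and $\varepsilon\ge0$, every $\varepsilon$-Nash equilibrium on every basis satisfies*
$$\max_i\|\alpha^i-\bar\alpha^i\|^2+\|\nu^N-\xi\|^2\le C(\varepsilon+r_N).$$

*(iii) There are $C,N_0$ and $\eta_N\to0$ such that the same equilibria satisfy $\|\alpha^1-\bar\alpha^1\|^2\le C\varepsilon+\eta_N$.*

*If these hold, then for $N$ large every exact Nash equilibrium satisfies*
$$E|\hat\alpha^{i,N}_t-\bar\alpha^i_t|^2\le C\,r_N\quad\text{for all }i\text{ and a.e. }t.\tag{2.3}$$

**Proposition 2.** *Under (H1)–(H3), a mean field equilibrium $\xi$ is stable in each of the following cases.*

*(a) $T$ is smaller than a constant depending only on the constants in (H1)–(H3).*

*(b) $b_0$ does not depend on the measure, and there is $\kappa>0$ with the following property. For every control $\alpha$ adapted to $(X_0,W)$, with state $X$ and flow $\pi_t=\mathcal L(X_t,\alpha_t)$,*
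$$\begin{aligned}E\int_0^T&\big(\nabla_{x,a}f(t,X_t,\alpha_t,\pi_t)-\nabla_{x,a}f(t,\bar X_t,\bar\alpha_t,\xi_t)\big)\cdot(X_t-\bar X_t,\alpha_t-\bar\alpha_t)\,dt\\&+E\big[(\partial_xg(X_T,\pi_T)-\partial_xg(\bar X_T,\xi_T))\cdot(X_T-\bar X_T)\big]\ge\kappa\|\alpha-\bar\alpha\|^2.\end{aligned}$$

For the next result, order $\mathbb R^\ell$ componentwise and put $\mathbf 1=(1,\dots,1)$. Let $\mathcal W_+(\mu,\mu')$ be the minimum of $\|(X-X')^+\|_{L^2}$ over couplings of $\mu$ and $\mu'$. It satisfies the triangle inequality, and $\mathcal W_+\le\mathcal W_2$. The stochastic order $\mu\preceq\mu'$ means $\mathcal W_+(\mu,\mu')=0$.

**(C1)** We have $m=d=\ell$, $\mathbb A=\mathbb R^\ell$, $b=a$, and $\sigma$ is invertible. Also $f=\frac12|a|^2+f_0(t,x,\mu)$, where $\mu$ is the state marginal, and $f_0,g$ are $L$-Lipschitz in $(x,\mu)$.

**(C2)** For $\varphi\in\{f_0(t,\cdot,\cdot),g\}$ and $\mu\preceq\mu'$,
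$$\varphi(x\wedge x',\mu)+\varphi(x\vee x',\mu')\le\varphi(x,\mu)+\varphi(x',\mu').$$

**Theorem 3.** *Assume (H1), (H2), (C1) and (C2), and let $T>0$ be arbitrary. Consider the games with initial states $X^i_0+z\mathbf 1$. For Lebesgue-almost every $z\in\mathbb R$ there are a mean field equilibrium, with controls $\bar\alpha^{i,z}$, and a constant $C(z)$ with the following property. For every $N$, every Nash equilibrium on a Brownian basis satisfies*
$$E|\hat\alpha^{i,N}_t-\bar\alpha^{i,z}_t|^2\le C(z)\,r_N\quad\text{for all }i\text{ and a.e. }t.$$

**Remark 4 (assumptions and scope).** Conditions (A1)–(A4) of [17], with (A3) read as strong convexity, imply (H1)–(H3). Indeed, convexity of $f+b\cdot y$ for all $y$ forces $b$ to be affine in $(x,a)$. The Lipschitz bound on its gradient, uniform in $y$, makes the linear part independent of $\xi$. Under separability, (H3) follows from (H2).

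Hence Theorem 1 and Proposition 2(a) contain (1.2) for large $N$ and a.e. $t$. Condition (b) follows from the semi-monotonicity of [14], but is imposed only relative to $\xi$.

As in [17], existence of Nash equilibria is not asserted. Outside (C1)–(C2), we do not determine the limit of exact equilibria when stability fails.

**Remark 5 (examples).** In (b)–(d) we take $\ell=m=1$, $\mathbb A=\mathbb R$, $b=a$, $\sigma=1$ and $f=a^2/2$, and $\bar\mu$ denotes the mean of $\mu$.

(a) *The rate in Theorem 1 is sharp.* Take $b=0$, $g=0$, $\mathbb A=\mathbb R$ and $f=\frac12|a-\mathcal W_2(\mu,\mu_t)|^2$, where $\mu_t=\mathcal L(X_0+\sigma W_t)$. The equilibrium $\bar\alpha=0$ is stable with $K=2$. The left side of (2.3) equals $E\,\mathcal W_2^2(L^N(X_t),\mu_t)$. Taking $\sigma=0$ shows that (2.3) is as sharp as (2.1), whose exponents are optimal [12].

(b) *Signals cannot be omitted from (2.2).* Take $g=-x\bar\mu$, $T=2$ and $X_0=0$. A deterministic flow with terminal mean $y$ is mapped to one with terminal mean $2y$. So the equilibrium is unique, and (2.2) holds for deterministic flows. Now reveal a fair sign $\zeta$ at time $1$. The control $\zeta1_{t\ge1}$ gives a second fixed point of $\Phi$, so (iii) fails.

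(c) *Stability does not require global well-posedness.* Take $g=-x\tanh\bar\mu$ and $T>1$. There are three equilibria when $EX_0=0$. When $|EX_0|$ is large, the secant slopes of $\tanh$ through the equilibrium terminal mean are at most $1/(2T)$, and Proposition 2(b) applies.

(d) *Theorem 3 covers non-uniqueness.* The non-potential cost $g=\sqrt{1+(x-\kappa\bar\mu)^2}$, with $\kappa>0$, satisfies its assumptions. Nash equilibria exist, because each cost is convex in the player's own control and the Pontryagin system is solvable by [7]. Let $EX_0$ range over a compact subset of $(-T,T)$. As $\kappa\to\infty$, the response to a small terminal mean $\pm y$ has terminal mean tending to $EX_0\pm T$. So for large $\kappa$ there are equilibria of both signs throughout that set.

## 3. Pontryagin's maximum principle in a random environment

Let $\dot R=AR$ with $R_0=I$. Replacing $X_t$ by $R_t^{-1}X_t$ preserves (H1)–(H3) and changes distances by bounded factors. We therefore take $A=0$ and allow $\sigma$ to be a bounded function of time.

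By (H1) and (H2), the function
$$\Lambda(t,x,y,\xi)=\operatorname*{argmin}_{a\in\mathbb A}\{f(t,x,a,\xi)+y\cdot B_ta\}$$
is Lipschitz in $(x,y,\xi)$ and bounded at the origin.

Consider the control problem in an environment $\nu$, started at time $s$ from $\zeta\in L^2(\mathcal F_s)$. To any control $\alpha$ with state $X$ we attach its càdlàg *adjoint* $Y$ and its *residual* $v$:

$$Y_t=E\Big[\partial_xg(X_T,\nu_T)+\int_t^T\partial_xf(r,X_r,\alpha_r,\nu_r)\,dr\,\Big|\,\mathcal F_t\Big],\qquad v_t=\alpha_t-\Lambda(t,X_t,Y_t,\nu_t).$$

Let $\|\cdot\|_s$ denote the norm over $[s,T]$, conditional on $\mathcal F_s$.

**Lemma 6.** *(a) The gradient $G(\alpha;\nu)=\partial_af+B^\top Y$ of $J(\cdot;\nu)$ is Lipschitz in $(\alpha,\zeta,\nu)$, and*
$$J(\alpha';\nu)\ge J(\alpha;\nu)+\langle G(\alpha;\nu),\alpha'-\alpha\rangle+c\|\alpha'-\alpha\|^2.\tag{3.1}$$
*There is a unique best response, and it is the only control with zero residual.*

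*(b) Let $\alpha,\alpha'$ have residuals $v,v'$ for the data $(\zeta,\nu)$ and $(\zeta',\nu')$, with the same Brownian motion. Put*
$$H_t^2=E\Big[\int_{[s,T]}\mathcal W_2^2(\nu,\nu')\,d\lambda+\int_s^T(|v|^2+|v'|^2)\,dr\,\Big|\,\mathcal F_t\Big].$$
*Then $\|\alpha-\alpha'\|_s\le C(|\zeta-\zeta'|+H_s)$, and*
$$|X_t-X'_t|+|Y_t-Y'_t|\le C\Big(|\zeta-\zeta'|+H_t+\int_s^tH_r\,dr\Big).\tag{3.2}$$

*Proof.* The formula for $G$ follows from Fubini's theorem. Its Lipschitz bound for $\|\cdot\|_s$ follows from (H1).

Take two controls with the same data, and denote differences by $\Delta$. The gradient of a convex function with Lipschitz gradient is cocoercive. Hence
$$\langle\Delta G,\Delta\alpha\rangle_s=E\Big[\Delta\partial_xg\cdot\Delta X_T+\int_s^T\Delta\nabla_{x,a}f\cdot(\Delta X,\Delta\alpha)\,dt\,\Big|\,\mathcal F_s\Big]\ge c\|\Delta\partial_af\|_s^2.$$
By (H2), $\gamma|\Delta\alpha_t|\le|\Delta\partial_af|+C\int_s^t|\Delta\alpha|$. Gronwall's lemma then gives $\langle\Delta G,\Delta\alpha\rangle_s\ge c\|\Delta\alpha\|_s^2$. This proves (3.1) and the existence and uniqueness of a minimizer. The variational inequality characterizing it is equivalent to $v=0$.

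For (b), the control $\hat\alpha=\alpha-v$ satisfies
$$\big(\partial_af(t,X_t,\hat\alpha_t,\nu_t)+B_t^\top Y_t\big)\cdot(a-\hat\alpha_t)\ge0,\qquad a\in\mathbb A,$$
and $\hat\alpha'=\alpha'-v'$ satisfies the analogous inequality. The two vectors in parentheses are within $C(|\zeta-\zeta'|+H_s)$ of $G(\hat\alpha;\nu)$ and $G(\hat\alpha';\nu)$, both computed from $\zeta$. Test each inequality with the other control and add. Strong monotonicity gives the first claim.

Applied from time $t$, that claim yields $|\Delta Y_t|\le C(|\Delta X_t|+H_t)$. Therefore
$$|\Delta\alpha_t|\le C\big(|\Delta X_t|+H_t+\mathcal W_2(\nu_t,\nu_t')+|v_t|+|v'_t|\big),$$
and Gronwall's lemma gives (3.2). ∎

In particular, a best response remains one when restricted to a later interval, or when independent information is added to the filtration.

For $\rho\in\mathcal P_2(\mathbb R^{2\ell})$, let $\mathsf T_t(\rho,\xi)$ be the image of $\rho$ under $(x,y)\mapsto(x,\Lambda(t,x,y,\xi))$.

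**Lemma 7.** *For all $\rho,\rho',\xi,\xi'$,*
$$\mathcal W_2(\xi,\xi')\le C\big[\mathcal W_2(\rho,\rho')+\mathcal W_2(\xi,\mathsf T_t(\rho,\xi))+\mathcal W_2(\xi',\mathsf T_t(\rho',\xi'))\big].$$

*Proof.* Call the bracket $e$. Couple $(X,Y)\sim\rho$ and $(X',Y')\sim\rho'$ optimally. Put $a=\Lambda(t,X,Y,\xi)$ and $a'=\Lambda(t,X',Y',\xi')$. The two variational inequalities give
$$E\big[\big(\partial_af(t,X,a,\xi)-\partial_af(t,X',a',\xi')+B_t^\top(Y-Y')\big)\cdot(a-a')\big]\le0.$$
Replacing $\xi$ by $\mathcal L(X,a)$ and $(X',\xi')$ by $(X,\mathcal L(X,a'))$ costs at most $Ce\|a-a'\|_{L^2}$. So (H3) gives $\|a-a'\|_{L^2}\le Ce$, and the triangle inequality concludes. ∎

**Lemma 8.** *Let $\nu$ be a step environment. There is a $\mathcal G_t$-measurable field $u_t(x)$, $C$-Lipschitz in $x$, such that $Y_t=u_t(X_t)$ along the representative player's best response. Put*
$$\psi_{j+1}=u_{t_{j+1}}-E[u_{t_{j+1}}\mid\mathcal G_{t_j}].$$
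*Let $\mathbb F$ be any filtration with $\mathcal G_t\subset\mathcal F_t$. Let $\tilde X$ be driven by an $\mathbb F$-Brownian motion and the feedback $\tilde\alpha_t=\Lambda(t,\tilde X_t,u_t(\tilde X_t),\nu_t)$. Then, for $t\in[t_j,t_{j+1})$,*
$$u_t(\tilde X_t)=E\Big[(u_{t_{j+1}}-\psi_{j+1})(\tilde X_{t_{j+1}})+\int_t^{t_{j+1}}\partial_xf(r,\tilde X_r,\tilde\alpha_r,\nu_r)\,dr\,\Big|\,\mathcal F_t\Big].\tag{3.3}$$

*Proof.* Let $u_t(x)$ be the time-$t$ adjoint of the best response started from $(t,x)$. That problem can be solved using only the signals and the increments of $W$ after $t$. Hence $u_t(x)$ is $\mathcal G_t$-measurable.

Lemma 6(b) gives the Lipschitz bound. After approximating $X_t$ by simple variables, it also gives $Y_t=u_t(X_t)$ along every best response. Thus $t\mapsto u_t(x)$ is right-continuous in probability and has a jointly measurable version.

For the representative player started from $(t,x)$, (3.3) follows by conditioning first on $\mathcal G_{t_j}\vee\sigma(W)$. All coefficients in (3.3) and in the feedback equation are $\mathcal G_{t_j}$-measurable. So the identity expresses $u_t(x)$ as the integral, against Wiener measure, of a $\mathcal G_{t_j}$-measurable functional. It therefore holds for any $\mathcal F_t$-measurable starting point and any Brownian increments independent of $\mathcal F_t$. ∎

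We write $\bar u$ for the deterministic field of $\xi$. Since the feedback is Lipschitz, $E\sup_t|\bar X_t|^k<\infty$. Lemma 7 with $\rho'=\delta_0$ and $\xi'=\delta_0$ shows that $M_2(\xi_t)$ is essentially bounded.

## 4. Quantitative propagation of chaos in a random environment

Fix a mean field equilibrium $\xi$, not necessarily stable, a basis, and $n\ge1$. Let $\mathcal G_t=\mathcal F_{t_j}$ on the $j$-th interval. The signals may now depend on the players' own noises, whereas the representative player is independent of them. Constants do not depend on $n$, and we put

$$\mathcal R_n(D)=\frac{D^2}{n}+n^5(1+D^2)\,r_N.$$

**Lemma 9.** *Let $Z^1,\dots,Z^N$ be independent in $\mathbb R^\ell$, and let $M^k=\frac1N\sum_iE|Z^i|^k$. Split the indices into $Q$ classes, with proportions $p_q$ and empirical measures $\mathsf L_q$. Then*
$$\sum_qp_q\,E\,\mathcal W_2^2(\mathsf L_q,E\mathsf L_q)\le CQ^{2/\ell}M^2r_N.$$

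*Proof.* First let $Q=1$. Draw $N$ indices uniformly with replacement. Use $Z^i$ the first time $i$ is drawn, and fresh copies of $Z^i$ afterwards. This produces an i.i.d. sample from $E\mathsf L$.

Given $Z$, its empirical measure has mean $\rho=p\mathsf L+(1-p)E\mathsf L$, where $p=1-(1-1/N)^N\ge\frac12$. Convexity of $\mathcal W_2^2$ and (2.1) give $E\,\mathcal W_2^2(\rho,E\mathsf L)\le CM^2r_N$. Also $\mathcal W_2(\mathsf L,\rho)\le2^{-1/2}\mathcal W_2(\mathsf L,E\mathsf L)$. The triangle inequality proves this case.

In general, let $a=\min(\frac12,\frac2\ell,1-\frac2k)$, so that $r_{Np_q}\le Cp_q^{-a}r_N$. If $M_q$ is the moment of class $q$, Hölder's inequality gives
$$\sum_qp_q^{1-a}M_q^2\le M^2\Big(\sum_qp_q^{1-ak/(k-2)}\Big)^{1-2/k}\le M^2Q^a.\qquad∎$$

**Proposition 10.** *Let $\nu$ be a step environment for $(\mathcal G_t)$ with $\|\nu-\xi\|\le D$. The best responses $(X^i,\beta^i)$ of the $N$ players in $\mathbb F$ satisfy*
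$$\|L^N(X,\beta)-\Phi(\nu)\|^2\le C\,\mathcal R_n(D).$$

*Proof.* Let $(\tilde X^i,\tilde\alpha^i)$ follow the feedback of Lemma 8, driven by $(X^i_0,W^i)$. We show that these particles have the right empirical measure and small residuals.

Put $H_t^2=E[\int\mathcal W_2^2(\nu,\xi)\,d\lambda\mid\mathcal G_t]$. Lemma 6(b) gives $\sup_x|u_t-\bar u_t|\le CH_t$. Gronwall's lemma then gives, on $[t_j,t_{j+1}]$,
$$|\tilde X^i_t-\bar X^i_t|\le C\Big(H_{t_j}+\int_0^{t_{j+1}}H_r\,dr\Big).$$
The right side is $\mathcal F_{t_j}$-measurable. So on this interval $\frac1N\sum_iE[|\tilde X^i_t|^k\mid\mathcal F_{t_j}]\le\mathsf M_j^k$, where $E\mathsf M_j^2\le C(1+D^2)$.

*Step 1: the empirical measure.* Let $\mu_t$ be the state marginal of $\Phi(\nu)_t$, and let $w_t=\|\mathcal W_2(L^N(\tilde X_t),\mu_t)\|_{L^2}$. Given $\mathcal F_{t_j}$, the particles move independently on $[t_j,t_{j+1}]$, with the same transition kernel as the representative player. This kernel is $e^{C/n}$-Lipschitz for $\mathcal W_2$.

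Lemma 9 gives $w_t\le e^{C/n}w_{t_j}+C(1+D)\sqrt{r_N}$. Therefore
$$\sup_tw_t\le Cn(1+D)\sqrt{r_N}.\tag{4.1}$$
The same bound holds for $\|L^N(\tilde X,\tilde\alpha)-\Phi(\nu)\|$, since both flows use the same Lipschitz feedback.

*Step 2: the size of the jumps.* Let $X^0$ be the representative player's state. Let $\Xi=\partial_xg+\int_0^T\partial_xf\,dt$ along her best response to $\nu$, and define $\bar\Xi$ in the same way for $\xi$. Since $\bar\Xi$ depends only on $(X_0,W)$,
$$\psi_j(X^0_{t_j})=E[\Xi-\bar\Xi\mid\mathcal H_{t_j}]-E[\Xi-\bar\Xi\mid\mathcal H_{t_j-}].$$
These martingale increments are orthogonal. Hence
$$\sum_jE\int|\psi_j|^2d\mu_{t_j}\le E|\Xi-\bar\Xi|^2\le CD^2.\tag{4.2}$$

*Step 3: the bias of the jumps.* Let $d^i_j=E[\psi_{j+1}(\tilde X^i_{t_{j+1}})\mid\mathcal F_{t_j}]$. This need not vanish, because $\psi_{j+1}$ may depend on $W^i$. It satisfies $|d_j^i|\le CH_{t_j}$.

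Split the players into at most $2^\ell$ classes according to the sign vector $e_q$ of $d^i_j$. The classes are $\mathcal F_{t_j}$-measurable. Let $\mathsf L_q$ be their empirical measures at time $t_{j+1}$, and let $\bar{\mathsf L}_q=E[\mathsf L_q\mid\mathcal F_{t_j}]$. The integral $\int\psi_{j+1}\,d\bar{\mathsf L}_q$ has conditional mean zero. Since $\psi_{j+1}$ is $C$-Lipschitz, Lemma 9 gives
$$\frac1N\sum_i|d_j^i|\le\sum_qp_q\,e_q\cdot E\Big[\int\psi_{j+1}\,d(\mathsf L_q-\bar{\mathsf L}_q)\,\Big|\,\mathcal F_{t_j}\Big]\le C\mathsf M_j\sqrt{r_N}.$$
Multiplying the two bounds,
$$\frac1N\sum_iE|d_j^i|^2\le CD(1+D)\sqrt{r_N}.\tag{4.3}$$

*Step 4: the residuals.* Let $\tilde Y^i$ and $\tilde v^i$ be the adjoint and residual of $\tilde\alpha^i$ in $\mathbb F$. Iterating (3.3) gives, for $t\in[t_j,t_{j+1})$,
$$\tilde Y^i_t-u_t(\tilde X^i_t)=E\Big[\psi_{j+1}(\tilde X^i_{t_{j+1}})+\sum_{j<l<n}d^i_l\,\Big|\,\mathcal F_t\Big].$$
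Moreover,
$$\frac1N\sum_iE|\psi_j(\tilde X^i_{t_j})|^2\le2E\int|\psi_j|^2d\mu_{t_j}+Cw_{t_j}^2.$$
We have $|\tilde v^i_t|\le C|\tilde Y^i_t-u_t(\tilde X^i_t)|$. Integrating in time and using (4.1)–(4.3),
$$\frac1N\sum_i\|\tilde v^i\|^2\le C\Big(\frac{D^2}n+\sup_tw_t^2+n^2D(1+D)\sqrt{r_N}\Big)\le C\mathcal R_n(D).$$
Lemma 6(b) and Step 1 conclude the proof. ∎

**Proposition 11.** *Let $\underline\alpha$ be any profile in (1.1), with flow $\nu$, and let $\beta^i$ be the best responses to $\nu$. Put $D=\|\nu-\xi\|$ and $e^2=\frac1N\sum_i\|\alpha^i-\beta^i\|^2$. Then the step environment $\tilde\nu_t=E[\nu_t\mid\mathcal G_t]$ satisfies*
$$\|\nu-\tilde\nu\|^2+\|\tilde\nu-\Phi(\tilde\nu)\|^2\le C\big(e^2+\mathcal R_n(D)\big).$$

*Proof.* Let $\Theta^i$ be the state–adjoint pair of $\beta^i$. Put $\bar\Theta^i_t=(\bar X^i_t,\bar u_t(\bar X^i_t))$ and $\Delta^i=\Theta^i-\bar\Theta^i$. By (3.2), $\max_i|\Delta^i_t|\le K_t$ for an adapted process with $EK_t^2\le CD^2$.

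Each $\Delta^i$ is a martingale plus a time integral. The terminal value of the first and the integrand of the second have $L^2$ norm at most $CD$. Hence
$$\sum_j\int_{t_j}^{t_{j+1}}E|\Delta^i_t-\Delta^i_{t_j}|^2dt\le CD^2/n.\tag{4.4}$$

Round each $\Delta^i_{t_j}$ to a point $c^i$ of a lattice with mesh $K_{t_j}/\sqrt n$. This defines at most $Cn^\ell$ classes, all $\mathcal F_{t_j}$-measurable. Within a class, $\bar\Theta^i_t+c^i$ is one fixed Lipschitz function of $\bar X^i_t$. The $\bar X^i_t$ are independent given $\mathcal F_{t_j}$.

Put $\rho_t=L^N(\Theta_t)$ and $\tilde\rho_t=E[L^N(\bar\Theta_t+c)\mid\mathcal G_t]$. Lemma 9 and (4.4) give
$$E\int_0^T\mathcal W_2^2(\rho_t,\tilde\rho_t)\,dt\le C(D^2/n+n^2r_N).$$

The flow $\mathsf T_t(\rho_t,\nu_t)$ is the empirical flow of the best responses, so it is within $Ce$ of $\nu$. Let $(\rho'_t,\nu'_t)$ be a conditionally independent copy of $(\rho_t,\nu_t)$ given $\mathcal G_t$. By convexity and Lemma 7,
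$$E\,\mathcal W_2^2(\nu_t,\tilde\nu_t)\le E\,\mathcal W_2^2(\nu_t,\nu'_t)\le CE\big[\mathcal W_2^2(\rho_t,\tilde\rho_t)+\mathcal W_2^2(\nu_t,\mathsf T_t(\rho_t,\nu_t))\big].$$

At time $T$ only the states matter. The state part of $\Delta^i$ has no martingale term, so its increment over $[t_{n-1},T]$ has second moment at most $CD^2/n$. The same argument then applies without Lemma 7. This bounds $\|\nu-\tilde\nu\|$.

By Lemma 6(b), the empirical flows of the best responses to $\nu$ and to $\tilde\nu$ are within $C\|\nu-\tilde\nu\|$ of each other. Convexity gives $\|\tilde\nu-\xi\|\le D$. Proposition 10, applied to $\tilde\nu$, now bounds $\|\tilde\nu-\Phi(\tilde\nu)\|$. ∎

## 5. Approximation of the mean field game

### 5.1. Proof of Theorem 1

Let $\underline\alpha$ be a profile with flow $\nu$, so that $J^i(\underline\alpha)=J(\alpha^i;\nu)$. Suppose player $i$ switches to $\alpha^i+w$. By Gronwall's lemma, the flow at time $t$ moves by at most $CN^{-1/2}\big(|w_t|1_{t<T}+\int_0^t|w|\big)$. So (H1) gives

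$$\big|J^i(\alpha^i+w,\underline\alpha^{-i})-J(\alpha^i+w;\nu)\big|\le\frac C{\sqrt N}\Big(\int_0^Tq^i_t\,\|w_t\|_{L^2}\,dt+\|w\|^2\Big),\tag{5.1}$$

where $q^i_t=1+\|\alpha^i\|+\|\nu\|+\|\alpha^i_t\|_{L^2}+\|M_2(\nu_t)\|_{L^2}$.

**Lemma 12.** *Let $N$ be large and let $\underline\alpha$ be an $\varepsilon$-Nash equilibrium. Define $\nu$, $\beta^i$ and $D$ as in Proposition 11.*

*(a) For each $i$, $\|\alpha^i-\beta^i\|^2\le C\big(\varepsilon+(1+D^2)/N\big)$.*

*(b) If $\varepsilon=0$ and $D^2\le Cr_N$, then (2.3) holds.*

*Proof.* (a) Take $w=\beta^i-\alpha^i$, and note that $\|\beta^i\|+\|\nu\|\le C(1+D)$. By (3.1) and (5.1),
$$c\|w\|^2\le J(\alpha^i;\nu)-J(\beta^i;\nu)\le\varepsilon+CN^{-1/2}(1+D+\|w\|)\|w\|.$$
Young's inequality gives the claim.

(b) Let $v^i$ be the residual of $\alpha^i$. By (H2), $G(\alpha^i;\nu)\cdot v^i\ge\gamma|v^i|^2$. In (5.1) take $w=-s1_Sv^i$, with $S\subset[0,T]$ Borel, and let $s\downarrow0$. The Nash property gives
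$$\|v^i_t\|_{L^2}\le CN^{-1/2}q^i_t\quad\text{for a.e. }t.\tag{5.2}$$
In particular $\|v^i\|^2\le C/N$. By (3.2),
$$\sup_tE\big(|X^i_t-\bar X^i_t|^2+|Y^i_t-\bar Y^i_t|^2\big)\le Cr_N.$$

Apply Lemma 7 with $\rho=L^N(X_t,Y_t)$ and $\rho'=\mathcal L(\bar X_t,\bar u_t(\bar X_t))$. Since $\bar u_t$ is Lipschitz, (2.1) applies in dimension $\ell$ and gives
$$E\,\mathcal W_2^2(\nu_t,\xi_t)\le C\big(r_N+\max_iE|v^i_t|^2\big).$$
Let $\delta_t=\max_i\|\alpha^i_t-\bar\alpha^i_t\|_{L^2}$, which is finite for a.e. $t$. Then $q^i_t\le C(1+\delta_t)$. The Lipschitz bound on $\Lambda$ and (5.2) yield $\delta_t^2\le C\big(r_N+(1+\delta_t^2)/N\big)$, which proves (2.3). ∎

**(i) implies (ii) and (2.3).** Stability gives $D\le\|\nu-\tilde\nu\|+K\|\tilde\nu-\Phi(\tilde\nu)\|$. By Proposition 11 and Lemma 12(a),
$$D^2\le C\Big(\varepsilon+\frac{D^2}n+n^5(1+D^2)r_N\Big).\tag{5.3}$$
Choose $n\ge4C$, and then $N_0$ such that $Cn^5r_N\le\frac14$ for $N\ge N_0$. Since $D$ is finite, $D^2\le C(\varepsilon+r_N)$. Also $\|\alpha^i-\bar\alpha^i\|\le\|\alpha^i-\beta^i\|+CD$. This proves (ii), and Lemma 12(b) gives (2.3).

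**(ii) implies (iii)** trivially.

**(iii) implies (i).** Let $\nu$ be a step environment, and put $e=\|\nu-\Phi(\nu)\|$. Take the data $(X^i_0,W^i)$ independent of the signals, and let $\mathbb F$ be generated by both. Let $(\tilde X^i,\alpha^i)$ be the best responses to $\nu$. They are i.i.d. given the signals, so $\|L^N(\tilde X,\alpha)-\Phi(\nu)\|\to0$.

Let $\nu^N$ be the flow produced by these controls in (1.1). Gronwall's lemma gives
$$\|\nu^N-\nu\|\le C\|L^N(\tilde X,\alpha)-\nu\|\le Ce+o(1).$$
Now use (3.1) in the environment $\nu^N$, the optimality of $\alpha^i$ for $\nu$, and (5.1). Every deviation $w$ satisfies
$$J^i(\alpha^i+w,\underline\alpha^{-i})-J^i(\underline\alpha)\ge c\|w\|^2-C\|\nu^N-\nu\|\,\|w\|-C_\nu N^{-1/2}(1+\|w\|)\|w\|,$$
where only $C_\nu$ depends on $\nu$. So $\underline\alpha$ is an $\varepsilon$-Nash equilibrium with $\varepsilon\le Ce^2+o(1)$.

Letting $N\to\infty$ in (iii) gives $\|\alpha^1-\bar\alpha^1\|\le Ce$. Finally,
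$$\|\mathcal W_2(\nu_t,\xi_t)\|_{L^2}\le\|\mathcal W_2(\nu_t,\Phi(\nu)_t)\|_{L^2}+\|\alpha^1_t-\bar\alpha^1_t\|_{L^2}1_{t<T}+\|\tilde X^1_t-\bar X^1_t\|_{L^2}.$$
Gronwall's lemma, applied to the state equation, gives $\|\nu-\xi\|\le Ce$. ∎

### 5.2. Proof of Proposition 2

Let $\nu$ be a step environment with best response $(X,Y,\alpha)$, and put $e=\|\nu-\Phi(\nu)\|$.

(a) Let $y=\sup_t(\|X_t-\bar X_t\|_{L^2}+\|Y_t-\bar Y_t\|_{L^2})$. Apply Lemma 7 with $\rho=\mathcal L(X_t,Y_t\mid\mathcal G_T)$. For a.e. $t<T$,
$$\|\mathcal W_2(\nu_t,\xi_t)\|_{L^2}+\|\alpha_t-\bar\alpha_t\|_{L^2}\le C\big(y+\|\mathcal W_2(\nu_t,\Phi(\nu)_t)\|_{L^2}\big).$$
Insert this first in the state equation and then in the adjoint equation. We get $y\le C(Ty+e)$, with $C$ independent of $T\le1$. For small $T$ this gives $y\le Ce$, and (2.2) follows.

(b) Apply the hypothesis with the signals frozen, so that $\pi=\Phi(\nu)$, and integrate over the signals. Replacing $\Phi(\nu)$ by $\nu$ changes the left side by at most $Ce\|\alpha-\bar\alpha\|$. After this replacement it equals $\langle G(\alpha;\nu)-G(\bar\alpha;\xi),\alpha-\bar\alpha\rangle$, which is nonpositive by optimality. Hence $\|\Phi(\nu)-\xi\|\le C\|\alpha-\bar\alpha\|\le Ce$. ∎

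## 6. Games with complementarities

We now assume the hypotheses of Theorem 3. Condition (H3) is then automatic. Best responses depend only on state marginals, and $\mathcal W_+$ is always applied to these. A best response is $\alpha=-Y$, which is bounded; we use this version on all of $[0,T]$. The assumptions are invariant under $x\mapsto-x$, so each upper bound below has a matching lower bound.

### 6.1. Comparison

**Lemma 13.** *Let $(X,\alpha)$ and $(X',\alpha')$ be best responses to $\nu$ and $\nu'$, started at time $s$ with the same Brownian motion. Put $\Delta=X-X'$ and $h_t^2=E[\int_{[t,T]}\mathcal W_+^2(\nu,\nu')\,d\lambda\mid\mathcal F_t]$.*

*(a) If $\Delta_s\le0$ and $\nu\preceq\nu'$, then $\Delta\le0$.*

*(b) For each coordinate $q$, $\ \alpha^q_t-\alpha'^q_t\le C_0(|\Delta_t^+|+|\Delta^q_t|+h_t)$.*

*(c) Let $c_0=\frac12e^{-C_0T}$ and $\theta>0$. If $\Delta_s\le-\theta\mathbf 1$, then $\Delta\le-c_0\theta\mathbf 1$ for as long as $h\le c_0\theta$.*

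*Proof.* (a) The processes $X\wedge X'$ and $X\vee X'$ are admissible states with the same total kinetic energy as $X$ and $X'$. By (C2) their total cost is no larger. Uniqueness gives $X=X\wedge X'$.

(b) Let $\zeta$ be $X_t\wedge X'_t$ with its $q$-th coordinate replaced by $X'^q_t$. Choose couplings optimal for $\mathcal W_+(\nu,\nu')$ measurably, and let $\nu''$ be the law of the minimum of the pair. Then $\nu''\preceq\nu'$ and $\mathcal W_2(\nu,\nu'')\le\mathcal W_+(\nu,\nu')$.

By (a), the best response $X''$ to $\nu''$ from $(t,\zeta)$ stays below $X'$. Their $q$-th coordinates agree at time $t$, so their right derivatives satisfy $\alpha''^q_t\le\alpha'^q_t$. For $t=T$ this follows by differentiating (C2). Finally, (3.2) gives $|\alpha_t-\alpha''_t|\le C(|X_t-\zeta|+h_t)$.

(c) While $\Delta\le0$, part (b) gives $\dot\Delta^q\le-C_0\Delta^q+C_0c_0\theta$. Hence $\Delta^q\le-\theta e^{-C_0T}+c_0\theta=-c_0\theta$. ∎

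For an $N$-tuple of processes $Z$, let $\Gamma_{t,x}(Z)$ be the states of the $N$ best responses to $L^N(Z)$, started from $x$ at time $t$. By Lemma 13(a), this is nondecreasing in $(x,Z)$.

The fixed points of $\Gamma_{t,x}$ are the solutions of a Markovian forward–backward SDE. Its drift is $-Y$, its diffusion matrix is constant and invertible, and its driver and terminal condition are bounded and Lipschitz. By Delarue's theorem ([7, Theorem 2.6]; see also [5, Vol. I, Theorem 4.12]), such an equation has a unique solution on every horizon, with a Lipschitz decoupling field. So the fixed point $\mathsf X^{t,x}$ is unique and solves
$$d\mathsf X^i_r=\mathsf a^{N,i}(r,\mathsf X_r)\,dr+\sigma\,dW^i_r,$$
where $\mathsf a^N$ is Lipschitz in space, with a constant depending on $N$. We have

$$Z\le\Gamma_{t,x}(Z)\ \Rightarrow\ Z\le\mathsf X^{t,x},\qquad Z\ge\Gamma_{t,x}(Z)\ \Rightarrow\ Z\ge\mathsf X^{t,x}.\tag{6.1}$$

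Indeed, the iterates of $\Gamma_{t,x}$ are then monotone and have bounded controls. By Lemma 6(b) they converge to a fixed point. In particular, $\mathsf X^{t,x}$ is nondecreasing in $x$. It is also pathwise continuous in $x$.

Let $\mathsf X^{N,z}$ be this system started from $(X^i_0+z\mathbf 1)_i$, and put $\nu^{N,z}=L^N(\mathsf X^{N,z})$.

Under (C1), the right side of (5.1) improves to $CN^{-1/2}E\int|w|\,dt$. The proof of (5.2), with progressive sets $S$, then shows that the residuals of a Nash equilibrium satisfy $|v^i|\le CN^{-1/2}$. By (3.2), Lemma 13(c) and (6.1), the states of any Nash equilibrium at $z$ satisfy

$$\mathsf X^{N,z-C/\sqrt N}\le X\le\mathsf X^{N,z+C/\sqrt N}.\tag{6.2}$$

### 6.2. Systems of different sizes stay ordered

**Lemma 14.** *Let $(Z^y)_{-a\le y\le0}$ and $(Z'^y)_{0\le y\le a}$ be real, adapted, absolutely continuous processes on $[0,\tau]$, nondecreasing in $y$. Suppose that the velocities $\dot Z^y$ are bounded submartingales and the $\dot Z'^y$ are bounded supermartingales. Suppose that positions and velocities at time $\tau$ are continuous in $y$.*

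*Put $U=Z^0-Z'^0$. Assume that, for positive constants $\delta_0,\rho_0,w_0$,*
$$U_0=-\delta_0,\qquad U+\delta_0\le\rho_0\le\min(Z^0-Z^{-a},\,Z'^a-Z'^0),\qquad\dot Z^y_\tau-\dot Z'^{y'}_\tau\le w_0.$$
*Let $\mathcal E$ be an event on which $Z^y_\tau\le Z'^{y'}_\tau$ implies $\dot Z^y_\tau\le\dot Z'^{y'}_\tau$, for all $y,y'$. Then*
$$P(U_\tau\ge0)\le4\tau\rho_0w_0\,\delta_0^{-2}\,P(\mathcal E^c).$$

*Proof.* Let $\chi$ be continuous, vanish on $(-\infty,-\delta_0]$, and have slope $\frac12$ on $[-\delta_0,0]$ and slope $1$ afterwards. Then $\phi=\chi(U)$ satisfies $\phi_0=0$ and $U^+\le\phi\le\rho_0$.

Take $-a=y_0<\dots<y_J=0$ and put $V^j=Z^{y_j}\vee(Z^0-\phi)$. Each $V^j-V^{j-1}$ is nonnegative and vanishes at time $0$. Where it is positive, $\dot V^j=\dot Z^{y_j}$. Where it vanishes, so does its derivative, almost everywhere. Integration by parts and the submartingale property give
$$E\big[\dot Z^{y_j}_\tau(V^j_\tau-V^{j-1}_\tau)\big]\ge E\int_0^\tau\dot V^j(\dot V^j-\dot V^{j-1})\,dr\ge\tfrac12E\int_0^\tau\big(|\dot V^j|^2-|\dot V^{j-1}|^2\big)\,dr.$$

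Let $u(x)=\dot Z^y_\tau$, for the least $y$ with $Z^y_\tau=x$. Summing over $j$ and refining the partition,
$$E\int_0^{\phi_\tau}u(Z^0_\tau-\phi_\tau+x)\,dx\ge E\int_0^\tau\big(\dot Z^0\dot\phi-\tfrac12\dot\phi^2\big)\,dr.$$
Apply the same argument to $-Z'$, define $u'$ from $Z'$ in the same way, and add:
$$E\int_0^{\phi_\tau}\big[u(Z^0_\tau-\phi_\tau+x)-u'(Z'^0_\tau+x)\big]dx\ge E\int_0^\tau\dot\phi(\dot U-\dot\phi)\,dr=\tfrac14E\int_0^\tau1_{\{-\delta_0<U<0\}}\dot U^2dr.$$

By Cauchy–Schwarz, the right side is at least $\delta_0^2P(U_\tau\ge0)/(4\tau)$. Since $Z^0-\phi\le Z'^0$, the integrand on the left is nonpositive on $\mathcal E$. So the left side is at most $\rho_0w_0P(\mathcal E^c)$. ∎

**Proposition 15.** *Let $z<z'$, and let $\check\nu^{M,z'}$ be a copy of $\nu^{M,z'}$ independent of $\nu^{N,z}$. Then*
$$\sup_tE\,\mathcal W_+^2(\nu^{N,z}_t,\check\nu^{M,z'}_t)\to0\qquad\text{as }N,M\to\infty.$$

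*Proof.* Put $C_1=2C_0+2$ and $C_2=1+C_0(\sqrt\ell+2)$, and define
$$s_t=(z'-z)e^{-C_1t},\qquad\varrho_t=\delta e^{C_2t}.$$
Take $\delta$ so small that $4\sqrt{T+1}\,\varrho_T\le s_T$. Then fix a time grid whose mesh $\tau$ is small in terms of $\delta$ and $z'-z$.

Call configurations $x\in(\mathbb R^\ell)^N$ and $x'\in(\mathbb R^\ell)^M$ *ordered at $t$* if
$$\mathcal W_+\big(L^N(x+s_t\mathbf 1),L^M(x')\big)\le\varrho_t.$$
Run the two systems from such a pair. Their Brownian motions are independent, except that one motion of the first system may coincide with one of the second. We prove the following by backward induction on the grid time $t$.

**(P$_t$)** For each $R$, the probability that the systems are ordered at all later grid times tends to $1$ as $N,M\to\infty$. The convergence is uniform over ordered pairs whose empirical $k$-th moments are at most $R$.

*Consequences of (P$_t$).* Between grid times the flows move by $O(\sqrt\tau)$ in $L^2$, and the moment bound gives uniform integrability. So for large $N,M$, the quantity $\mathcal W_+$ between the two flows has $L^2$ norm at most $2\varrho_T$ at all later times. For $t=0$ this proves the proposition: the initial configurations are ordered with probability tending to $1$, their moments are tight, and $\delta$ is arbitrary.

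Moreover, let players $i$ and $i'$ share their Brownian motion and apply Lemma 13(b). For large $N,M$, all these pairs satisfy, for all $i,i',q$,
$$\mathsf a^{N,i,q}(t,x)-\mathsf a^{M,i',q}(t,x')\le C_0\big(|(x^i-x'^{i'})^+|+|x^{i,q}-x'^{i',q}|+s_T/2\big).\tag{6.3}$$

The statement (P$_T$) is vacuous. Assume (P$_{t'}$) for $t'=t+\tau$, and let $(x,x')$ be ordered at $t$, with moments at most $R$.

*Step 1: a scalar projection.* On an auxiliary space with expectation $\tilde E$, let $(I,I')$ be a pair of uniform indices realizing $\mathcal W_+$. Put
$$p=(x^I-x'^{I'}+s_t\mathbf 1)^+,\qquad p^i=\tilde E[p\mid I=i],\qquad\bar p=\tilde E[\mathbf 1\cdot p].$$
Then $\tilde E|p|^2\le\varrho_t^2$.

Let $|y|\le C_3\tau$, where $C_3$ depends only on the bound on the controls and is fixed in Step 4. Let $\alpha^{i,y}$ be the controls of the first system started from $x+y\mathbf 1$. Put
$$e^{i,y}_r=y\mathbf 1+\int_t^r\alpha^{i,y},\qquad S^y_r=\frac1N\sum_ip^i\cdot e^{i,y}_r.$$
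Define $p'^{i'}=\tilde E[p\mid I'=i']$, $e'$ and $S'$ in the same way for the second system. Since $p\ge0$, both $S^y$ and $S'^y$ are nondecreasing in $y$. Their velocities are bounded by $C\bar p$, and are martingales up to a drift bounded by $L\bar p$.

*Step 2: rematching.* Let $B^i$ be the increment of $W^i$ over $[t,t']$. On the auxiliary space, take $B$ with the same law, independent of $(I,I')$. By Lemma 9 in dimension $3\ell$, lowering $k$ slightly if needed,
$$\mathcal W_2\big(L^N((x^i,p^i,B^i)_i),\ \mathcal L(x^I,p^I,B)\big)\to0$$
in probability, uniformly over the pairs considered. The same holds for the second system.

Let $\mathcal E$ be the event that both distances are at most $\eta$, and that all the configurations reached at time $t'$ have empirical $k$-th moments at most $R'$. Then $P(\mathcal E^c)\le C_R/R'+o(1)$.

Fix an outcome in $\mathcal E$. On the auxiliary space, choose a uniform index $\iota$ such that $(x^\iota,p^\iota,B^\iota)$ is optimally coupled with $(x^I,p^I,B)$. Construct it from $(I,B)$ and independent randomization. Construct $\iota'$ from $(I',B)$ likewise. Given $I$, the indices $\iota$ and $I'$ are independent. So for bounded vectors $c^i$,
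$$\tilde E[p\cdot c^\iota]=\tilde E[p^I\cdot c^\iota]=\frac1N\sum_ip^i\cdot c^i+O(\eta),\tag{6.4}$$
and likewise for $\iota'$. The difference of the positions of players $\iota$ and $\iota'$ at time $t'$ is
$$\Delta=x^I-x'^{I'}+e^{\iota,y}_{t'}-e'^{\iota',y'}_{t'}+O(\eta)\quad\text{in }L^2.$$

*Step 3: the terminal implication.* Put $\beta=(C_2-1)\varrho_t^2+2C_0s_t\bar p$. Suppose that
$$S^y_{t'}-S'^{y'}_{t'}\le\tau\beta+\tau s_t\bar p+L\tau^2\bar p.\tag{6.5}$$
For small $\tau$, the right side is at most $(C_2-1)\tau\varrho_t^2+(s_t-s_{t'})\bar p$. Using (6.4) and the inequality $|(a+b)^+|^2\le|a^+|^2+2a^+\cdot b+|b|^2$,
$$\tilde E|(\Delta+s_{t'}\mathbf 1)^+|^2\le\varrho_t^2+2\big(S^y_{t'}-S'^{y'}_{t'}-(s_t-s_{t'})\bar p\big)+C\tau^2+O(\eta)\le\varrho_{t'}^2,$$
provided $C\tau\le\delta^2$ and $\eta$ is small. So the two configurations are ordered at $t'$.

We may therefore apply (6.3) at $t'$ to the players $\iota,\iota'$. Note that $|(x^I-x'^{I'})^+|\le|p|$, and that $|x^{I,q}-x'^{I',q}|\le p^q+s_t$ wherever $p^q>0$. Multiply (6.3) by $p^q$, sum over $q$ and use (6.4):
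$$\dot S^y_{t'}-\dot S'^{y'}_{t'}\le C_0\big((\sqrt\ell+1)\varrho_t^2+(s_t+s_T/2+C\tau)\bar p\big)+O(\eta)\le\beta.\tag{6.6}$$

*Step 4: conclusion.* If $\bar p=0$, then (6.5) holds trivially. Otherwise set
$$Z^y_r=S^y_r-\int_t^r\big(\beta+L\bar p\,(t'-u)\big)du,\qquad Z'^y_r=S'^y_r+\tau s_t\bar p+\int_t^rL\bar p\,(t'-u)\,du.$$
Their velocities are submartingales and supermartingales, respectively. The inequality $Z^y_{t'}\le Z'^{y'}_{t'}$ is (6.5), and $\dot Z^y_{t'}\le\dot Z'^{y'}_{t'}$ is (6.6).

So Lemma 14 applies with $\delta_0=\tau s_t\bar p$, $\rho_0=C\tau\bar p$, $w_0=C\bar p$ and $a=C_3\tau$, for $C_3$ large. It shows that (6.5) fails for $y=y'=0$ with probability at most $Cs_T^{-2}P(\mathcal E^c)$.

By Step 3, the systems started from $(x,x')$ are ordered at $t'$, with moments at most $R'$, outside an event of probability $O(1/R')+o(1)$. Apply the Markov property and (P$_{t'}$), and then let $R'\to\infty$. This proves (P$_t$). ∎

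**Lemma 16.** *There are a nondecreasing function $\mathfrak m$ and a countable set $\mathcal N\subset\mathbb R$ with the following properties. For $z\notin\mathcal N$ there is a mean field equilibrium $\xi^z$, with state $\bar X^z$ and state marginals $\mu^z$, such that*
$$\sup_tE\,\mathcal W_2^2(\nu^{N,z}_t,\mu^z_t)\to0.$$
*For $z<z'$ outside $\mathcal N$, almost surely and for all $t$,*
$$0\le\bar X^{z'}_t-\bar X^z_t\le C_4\big(z'-z+\mathfrak m(z')-\mathfrak m(z)\big)\mathbf 1.\tag{6.7}$$

*Proof.* Let $\mathfrak m_N(z)=E\iint\mathbf 1\cdot x\ \nu^{N,z}_t(dx)\,d\lambda$ and $\mathfrak m=\limsup_N\mathfrak m_N$. Proposition 15 gives $\mathfrak m(z)\le\liminf_N\mathfrak m_N(z')$ for $z<z'$. So $\mathfrak m_N\to\mathfrak m$ outside the set $\mathcal N$ of discontinuities of $\mathfrak m$.

Fix $z\notin\mathcal N$ and $z'>z$. We use the inequality $|a|\le-\mathbf 1\cdot a+2\,\mathbf 1\cdot a^+$, Proposition 15, and monotonicity in $z$. They give
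$$\limsup_{N,M}E\int\mathcal W_1(\nu^{N,z}_t,\check\nu^{M,z}_t)\,d\lambda\le2\big(\mathfrak m(z')-\mathfrak m(z)\big).$$
Let $z'\downarrow z$. As the $k$-th moments are bounded, $\|\nu^{N,z}-\check\nu^{M,z}\|\to0$.

By independence and convexity, the mean flows $E\nu^{N,z}$ are Cauchy, and $\nu^{N,z}$ converges to their limit $\mu^z$. By (3.2), the particles converge in $L^2$, uniformly in time, to the i.i.d. best responses to $\mu^z$. Hence $\mu^z$ is the law of its own best response, and it defines an equilibrium.

The difference $\Delta=\bar X^{z'}-\bar X^z$ is nonnegative, by passage to the limit. For norms on $\lambda\otimes P$, (3.2) gives $\|\Delta\|_\infty\le C(z'-z+\|\Delta\|_2)$. Also $\|\Delta\|_2^2\le\|\Delta\|_\infty(\mathfrak m(z')-\mathfrak m(z))$. Together these prove (6.7). ∎

### 6.3. Proof of Theorem 3

We first confine the particle system, at the rate $r_N$, between neighbouring equilibria.

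**Lemma 17.** *If $z<z'$ and $z'\notin\mathcal N$, then for large $N$,*
$$\sup_tE\,\mathcal W_+^2(\nu^{N,z}_t,\mu^{z'}_t)\le C_{z,z'}\,r_N.$$

*Proof.* Put $\theta=z'-z$, and let $\eta>0$ be small compared with $\theta$. By Lemma 16 and the Markov property, for large $N$ and every $t$ there is a configuration $y$ with
$$\mathcal W_2^2(L^N(y),\mu^{z'}_t)+E\int_{[t,T]}\mathcal W_2^2(L^N(\mathsf X^{t,y}_r),\mu^{z'}_r)\,d\lambda\le\eta^2.$$

Suppose that configurations $x,\bar x$ satisfy
$$x\le\bar x-\tfrac12c_0\theta\mathbf 1,\qquad\mathcal W_2(L^N(\bar x),\mu^{z'}_t)\le\eta.\tag{6.8}$$
Relabel $y$ so that $\frac1N\sum_i|\bar x^i-y^i|^2\le4\eta^2$, and put $Z=\Gamma_{t,\bar x}(\mathsf X^{t,y})$. By (3.2), $\mathcal W_2(L^N(Z_r),L^N(\mathsf X^{t,y}_r))\le C\eta$ almost surely. For small $\eta$, Lemma 13(c) then gives $\Gamma_{t,x}(Z)\le Z$. By (6.1), $\mathsf X^{t,x}\le Z$, and therefore
$$E\int_{[t,T]}\mathcal W_+^2(L^N(\mathsf X^{t,x}_r),\mu^{z'}_r)\,d\lambda\le C\eta^2.$$

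Now compare $\mathsf X^{N,z}$ with the i.i.d. states $(\bar X^{i,z'})_i$. As long as the pair satisfies (6.8), the last bound and the Markov property give $h_t\le C\eta\le c_0\theta$. Lemma 13(c) then keeps the gap at least $c_0\theta$. So the first condition in (6.8) cannot fail before the second.

The second condition fails at some time with probability at most $C_\eta r_N$. To see this, take a fine time grid. At grid times, use (2.1) and Markov's inequality. Between them, apply Chebyshev's inequality to the average squared oscillation of the $\bar X^{i,z'}$, whose variance is $O(1/N)$.

Outside this event every particle lies below $\bar X^{i,z'}$, and on it their distance is bounded. One more use of (2.1) proves the lemma. ∎

The last ingredient is a local form of stability.

**Lemma 18.** *Suppose that $\mathfrak m$ is differentiable at $z$. There are $\theta_0>0$, with $z\pm\theta_0\notin\mathcal N$, and $K$ such that every step environment satisfies, in the game started at $z$,*
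$$\|\nu-\xi^z\|^2\le K\Big(\|\nu-\Phi(\nu)\|^2+E\int\big[\mathcal W_+^2(\nu_t,\mu^{z+\theta_0}_t)+\mathcal W_+^2(\mu^{z-\theta_0}_t,\nu_t)\big]d\lambda\Big).$$

*Proof.* *Step 1: barriers.* Put $K_1=C_4(\mathfrak m'(z)+2)$, and choose $\omega\in(0,1)$ with $K_1(1-\omega)\le c_0/2$. Let $\theta_j=\omega^j\theta_0$. By differentiability and (6.7), we can choose $\theta_0$ small so that all $z\pm\theta_j$ avoid $\mathcal N$ and
$$0\le\bar X^{z+\theta_j}-\bar X^{z+\theta_{j+1}}\le K_1(\theta_j-\theta_{j+1})\mathbf 1\le\tfrac12c_0\theta_j\mathbf 1,$$
with the analogous bounds to the left of $z$.

Let $R^\theta$ interpolate the processes $\bar X^{z+\theta_j}$ linearly in $\theta$. Set $R^0=\bar X^z$, and $R^\theta=R^{\theta_0}$ for $\theta\ge\theta_0$. This family is nondecreasing and Lipschitz in $\theta$.

Let $(S^\theta,\beta^\theta)$ be the best response to $\pi^\theta=\mathcal L(R^\theta)$, started from $X_0+(z+\theta/2)\mathbf 1$. Then $S^0=\bar X^z$. By (3.2) and Lemma 13(c), $\beta^\theta$ is Lipschitz in $\theta$, and for $\theta<\theta'$,
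$$\tfrac12c_0(\theta'-\theta)\mathbf 1\le S^{\theta'}-S^\theta\le K_2(\theta'-\theta)\mathbf 1.\tag{6.9}$$
For $\theta\in[\theta_{j+1},\theta_j]$, Lemma 13(c) also gives
$$S^\theta\le\bar X^{z+\theta_j}-\tfrac12c_0\theta_j\mathbf 1\le\bar X^{z+\theta_{j+1}}\le R^\theta.\tag{6.10}$$

*Step 2: sliding with a random level.* Let $X$ be the state of the best response to $\nu$. For a constant $\kappa$ chosen below, put
$$d_r=\mathcal W_2(\nu_r,\Phi(\nu)_r)+\mathcal W_+(\nu_r,\mu^{z+\theta_0}_r),\qquad e_t^2=E\Big[\int d_r^2\,d\lambda\,\Big|\,\mathcal G_t\Big],\qquad\vartheta_t=\int_0^t\kappa e^{\kappa(T-r)}e_r\,dr.$$
Controls are bounded, so for large $\theta$,
$$X_t\le S_t^{\theta+\vartheta_t}\quad\text{for all }t,\text{ almost surely}.\tag{6.11}$$

Suppose that (6.11) holds for some $\theta>0$. Then $\mathcal W_+(\nu_r,\pi_r^{\theta+\vartheta_r})\le d_r$. This follows from (6.10) if $\theta+\vartheta_r\le\theta_0$, and from the definition of $d_r$ otherwise.

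On $[t,T]$, the process $S^{\theta+\vartheta_t}$ is a best response to the $\mathcal G_t$-measurable environment $\pi^{\theta+\vartheta_t}$. Compare it with $X$ by Lemma 13(b). Since $e^2$ is a martingale, Minkowski's inequality gives
$$h_t\le e_t+CK_1E\big[(\vartheta_T-\vartheta_t)^2\mid\mathcal G_t\big]^{1/2}\le K_3\,e^{\kappa(T-t)}e_t,$$
with $K_3$ independent of $\kappa$.

By (6.9), the derivative of $t\mapsto S_t^{\theta+\vartheta_t}-\sigma W_t$ is at least $\beta_t^{\theta+\vartheta_t}+\frac12c_0\dot\vartheta_t\mathbf 1$. Choose $\kappa=2C_0K_3/c_0$. Then $\Delta_t=X_t-S_t^{\theta+\vartheta_t}\le0$ satisfies
$$\dot\Delta^q\le-C_0\Delta^q,\qquad\Delta_0=-\tfrac12\theta\mathbf 1.$$
Hence $\Delta\le-c_0\theta\mathbf 1$. By (6.9), the bound (6.11) then holds with $(1-c_0/K_2)\theta$ in place of $\theta$.

Iterating, we reach $\theta=0$. This gives $X_t\le\bar X^z_t+K_2\vartheta_T\mathbf 1$, where $E\vartheta_T^2\le CE\int d_r^2\,d\lambda$. The mirror argument gives the lower bound. Finally, Lemma 6(b) yields
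$$\|\Phi(\nu)-\xi^z\|\le C\big(\|\nu-\Phi(\nu)\|+\sup_t\|X_t-\bar X^z_t\|_{L^2}\big),$$
and the lemma follows. ∎

**Conclusion.** The monotone function $\mathfrak m$ is differentiable at almost every $z$. Fix such a point. Let $\nu$ be the flow of a Nash equilibrium, and put $D=\|\nu-\xi^z\|$.

For large $N$, (6.2) places its states between $\mathsf X^{N,z-\theta_0/2}$ and $\mathsf X^{N,z+\theta_0/2}$. Lemma 17 and its mirror image give
$$E\int\big[\mathcal W_+^2(\nu_t,\mu^{z+\theta_0}_t)+\mathcal W_+^2(\mu^{z-\theta_0}_t,\nu_t)\big]d\lambda\le Cr_N.$$
Apply Lemma 18 to the step environment $\tilde\nu$ of Proposition 11:
$$D^2\le C\big(r_N+\|\nu-\tilde\nu\|^2+\|\tilde\nu-\Phi(\tilde\nu)\|^2\big).$$
By Proposition 11 and Lemma 12(a), we obtain (5.3) with $\varepsilon=0$. As before, $D^2\le Cr_N$ for large $N$, and Lemma 12(b) gives the stated estimate. The finitely many remaining $N$ are covered by increasing $C(z)$, because all equilibrium controls are bounded. ∎
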